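# Renegotiation-Proof Equilibria in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two patient players interact in a finite irreducible stochastic game and may renegotiate after any history. We show that, for generic payoffs, they can sustain a Pareto efficient outcome in a weakly renegotiation-proof equilibrium. We also determine the limit of the whole set of weakly renegotiation-proof payoffs. It consists of the feasible payoffs at which each player can be punished by a stationary strategy profile that does not hurt the punisher. These results carry the theorems of Evans and Maskin (1989) and Farrell and Maskin (1989) from repeated to stochastic games. Genericity cannot be dropped. The example that shows this also refutes Farrell and Maskin's sufficient condition in its original form.

## 1 Introduction

Long relationships tend to change the environment in which they take place. Two countries that share a fishery affect next year's stock. Two firms that collude affect each other's customer base. The standard model of such relationships is the stochastic game, and its folk theorem says that patient players can cooperate efficiently (Dutta 1995). The threats behind that theorem, however, often hurt both parties. A country that has promised to answer overfishing with overfishing will be glad to hear a proposal to forget the matter.

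Which agreements survive such proposals? For two-player repeated games there are two classical answers. Farrell and Maskin (1989) call an equilibrium *weakly renegotiation-proof* (WRP) if none of its continuation equilibria strictly Pareto dominates another. They give necessary conditions, and slightly stronger sufficient conditions, for a payoff to be WRP. Evans and Maskin (1989) prove that in a generic game some WRP equilibrium is Pareto efficient, provided the players are patient. To our knowledge, neither result has had a counterpart for stochastic games.

We provide both for finite two-player games with irreducible transitions. As in those papers, mixed actions are observable. Say that a player is *punishable* at a payoff vector $v$ if some stationary strategy profile holds her best-reply payoff to at most her payoff in $v$, while giving her opponent at least his. Our main result (Theorem 1) holds for every irreducible transition function and generic payoffs. It states that an exactly efficient WRP equilibrium exists for all high discount factors. It also states that the set of WRP payoffs converges to the set of feasible payoffs at which both players are punishable. In particular, with one state, Farrell and Maskin's necessary condition is generically sufficient in the limit.

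The state creates two difficulties. First, a punishment that rewards the punisher on average may be bad for both players in some states. The last periods of a punishment of fixed length can then be dominated by normal play. We use punishments that end at a random time, at a rate that depends on the state. Second, long-run payoffs are not bilinear in stationary strategies, so the matrix arguments available in repeated games do not apply directly. We split the problem into one matrix problem per state by solving a nonlinear eigenvalue equation.

A by-product concerns repeated games. Günther, Kuzmics and Salomon (2019) found a gap in Farrell and Maskin's proof of sufficiency and repaired it under a stronger hypothesis. This left open whether the original statement is true. Example 1 shows that it is false.

After a review of related work, Section 2 sets up the model and Section 3 states the theorem. Section 4 applies the results to exogenous shocks and to a fishery. Section 5 examines the assumptions, and Section 6 concludes. The longer proofs are collected in Appendix A.

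### 1.1 Related literature

Weak renegotiation-proofness is due to Farrell and Maskin (1989) and, as internal consistency, to Bernheim and Ray (1989). Van Damme (1989) treats the prisoner's dilemma, and Baliga and Evans (2000) add side payments. Kivinen and Kuzmics (2025) prove the necessary condition without compactness by working with infima and suprema of continuation payoffs. Our Lemma 2 uses this technique state by state.

Stochastic games go back to Shapley (1953). The folk theorems of Dutta (1995), Fudenberg and Yamamoto (2011), and Hörner, Sugaya, Takahashi and Vieille (2011) do not allow for renegotiation. Renegotiation with a state variable has been studied in particular models: Cave (1987) considers a fish war, and Strulovici (2022) a contracting problem. Goldlücke and Kranz (2023) propose a different solution concept for games with transfers. We allow arbitrary finite action sets and use no transfers.

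Three further tools are borrowed. Lemma 6 is essentially the linear-algebraic content of Evans and Maskin's theorem, for which we give a short proof. The eigenvalue argument is standard in the theory of monotone homogeneous maps (Gaubert and Gunawardena 2004). Our efficient paths track a target payoff, as in Sorin (1986) and Fudenberg and Maskin (1991), between returns to a fixed state, as in Fudenberg and Yamamoto (2011).

## 2 Model

### 2.1 The Stochastic Game

There are two players, $i=1,2$, and $j$ denotes the opponent of $i$. The set of states $S$ is finite. In state $s$ player $i$ has a finite action set $A_i(s)$. An action pair $a$ yields payoffs $u(s,a)\in\mathbb R^2$, and the next state is drawn from $p(\cdot\mid s,a)$. Both $u$ and $p$ extend to mixed actions by taking expectations. To exclude one-person problems, we assume that each player has at least two actions in some state. Players maximize the expectation of $(1-\delta)\sum_{t\ge0}\delta^tu_i(s_t,a_t)$.

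A history lists the past states, mixed actions and realized actions, and ends with the current state. We only consider histories in which each realization has positive probability given the mixed actions chosen. There is no public randomization device. A strategy specifies play from every initial state. It is *stationary* if it depends only on the current state.

**Assumption 1 (Irreducibility).** Every pure stationary strategy profile induces an irreducible Markov chain on $S$.

The same then holds for mixed stationary profiles. We maintain this assumption throughout.

### 2.2 Stationary Strategies and Punishments

We write $x$ and $y$ for stationary strategies of players 1 and 2, and $\alpha=(x,y)$ for a profile. Let $U_\delta(\alpha,s)$ be the discounted payoff vector from state $s$, and let $\pi_\alpha$ be the invariant distribution. The *occupation measure* and the *long-run payoff* of $\alpha$ are

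$$m(\alpha)(s,a)=\pi_\alpha(s)\,x(a_1\mid s)\,y(a_2\mid s),\qquad g(\alpha)=\langle m(\alpha),u\rangle .$$

Since $\pi_\alpha>0$, the measure $m(\alpha)$ determines $\alpha$. The long-run best-reply payoffs are

$$c_1(y)=\max_x g_1(x,y),\qquad c_2(x)=\max_y g_2(x,y).$$

All of these functions are continuous.

Let $\mathcal M$ be the convex hull of the occupation measures of pure stationary profiles. The polygon $F=\{\langle m,u\rangle:m\in\mathcal M\}$ is the set of *feasible* long-run payoffs. Let $F_\delta(s)$ be the set of discounted payoffs feasible from $s$, allowing correlation. A point of either set is *efficient* if no other point of that set is at least as good for both players. We say that $w$ is *northwest* of $v$ if $w_1<v_1$ and $w_2>v_2$.

**Lemma 1.**

*(a) There is a bound $H$ on the expected time to reach, or return to, any state under any stationary profile. Moreover, $U_\delta(\alpha,s)=g(\alpha)+O(1-\delta)$, uniformly in $\alpha$ and $s$.*

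*(b) Consider the decision problem of one player facing a stationary strategy, or of a planner choosing action pairs, under either payoff criterion. The attainable payoffs, and the occupation measures of stationary policies, lie in the convex hull of those of pure stationary policies. For any linear objective, each state has a nonempty set of optimal actions. A policy that uses only these actions is optimal from every state. A stationary policy that is optimal from some state uses only these actions.*

*Proof.* Expected hitting times are continuous on the compact set of stationary profiles, which gives $H$. Stopping at the first visit to $s'$ shows that $|U_\delta(\alpha,s)-U_\delta(\alpha,s')|\le 2\|u\|H(1-\delta)$. Since $g(\alpha)=\sum_s\pi_\alpha(s)U_\delta(\alpha,s)$, part (a) follows. Part (b) is standard for irreducible decision problems (Puterman 1994, Chapters 6 and 8). ∎

Hence $F_\delta(s)$ is within $O(1-\delta)$ of $F$, and discounted best-reply payoffs are within $O(1-\delta)$ of $c_i$.

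**Definition 1.** Player $i$ is *punishable* at $v\in\mathbb R^2$ if there is a stationary profile $\alpha$ with

$$c_i(\alpha_j)\le v_i\quad\text{and}\quad g_j(\alpha)\ge v_j .$$

She is *strictly punishable* at $v$ if some $\alpha$ makes both inequalities strict.

If player 1 is punishable at $v$, she is strictly punishable at every point southeast of $v$. The same holds for player 2 and points northwest of $v$.

Let $V$ be the compact set of $v\in F$ at which both players are punishable, and let $V^*$ be the set of points of $V$ that are efficient in $F$. Let $V^\circ$ be the set of $v\in F$ at which both players are strictly punishable.

### 2.3 Weakly Renegotiation-Proof Equilibrium

The players can change their agreement, but they cannot change the state. We therefore compare continuation equilibria at the same state.

**Definition 2.** A subgame perfect equilibrium is *weakly renegotiation-proof* (WRP) if there are no two histories that end in the same state and whose continuation payoffs are strictly Pareto ranked. It is *efficient* if its payoff from every initial state $s$ is efficient in $F_\delta(s)$.

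With one state, this is Farrell and Maskin's notion of weak renegotiation-proofness. Our first observation is that any WRP equilibrium, however complicated, yields stationary punishments.

**Lemma 2.** *Fix $\delta$ and a WRP equilibrium. Let $\underline w_i(s)$ and $\overline w_i(s)$ be the infimum and supremum of player $i$'s continuation payoffs at histories ending in $s$. For each $i$ there is a stationary profile $\alpha$ such that, from every state $s$, player $i$'s discounted best-reply payoff against $\alpha_j$ is at most $\underline w_i(s)$, and $U_{\delta,j}(\alpha,s)\ge\overline w_j(s)$. Consequently, every limit of WRP payoffs as $\delta\to1$ lies in $V$.*

*Proof.* Take $i=1$ and fix $s$. The closure of the set of continuation payoffs at $s$ contains no strictly ranked pair. It contains points $(\underline w_1(s),z_2)$ and $(z_1,\overline w_2(s))$, and the second is weakly greater than the first. So one of them equals $(\underline w_1(s),\overline w_2(s))$.

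Choose histories ending in $s$ whose continuation payoffs converge to this point and whose current mixed actions converge to some $\alpha(s)=(x(s),y(s))$. At each of them, player 1 can choose any action and then receive at least $\underline w_1(s')$ in the next state $s'$. Player 2 receives at most $\overline w_2(s')$ there. In the limit,

$$\underline w_1(s)\ge\max_{a_1}\Big\{(1-\delta)u_1(s,a_1,y(s))+\delta\sum_{s'}p(s'\mid s,a_1,y(s))\,\underline w_1(s')\Big\},$$

$$\overline w_2(s)\le(1-\delta)u_2(s,\alpha(s))+\delta\sum_{s'}p(s'\mid s,\alpha(s))\,\overline w_2(s').$$

Iterating these inequalities proves the first claim. The second follows from Lemma 1 and the compactness of the set of stationary profiles. ∎

Strict inequalities give a converse, which we prove in Appendix A.1.

**Lemma 3.** *Let $v\in V^\circ$ and $\varepsilon>0$. For all $\delta$ close enough to 1 there is a WRP equilibrium whose payoff from every initial state is within $\varepsilon$ of $v$. If $v$ is efficient, the equilibrium can be chosen to be efficient.*

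Neither lemma requires generic payoffs.

## 3 Main Result

Let $W_\delta(s)$ be the set of payoffs of WRP equilibria from initial state $s$. Let $W^*_\delta(s)$ be the set of payoffs of efficient WRP equilibria from $s$.

**Theorem 1.** *Fix the states, the action sets, and a transition function satisfying Assumption 1. There is an open and dense set of payoff functions $u$, whose complement has Lebesgue measure zero, for which the following statements hold.*

*(i) For all $\delta$ close enough to 1 there is an efficient WRP equilibrium.*

*(ii) For every state $s$, as $\delta\to1$, we have $W_\delta(s)\to V$ and $W^*_\delta(s)\to V^*$ in the Hausdorff distance.*

We outline the argument here and give the details in Appendices A.2 to A.4. The first step holds in every game.

**Lemma 4.** *For every payoff function, $V^*$ is nonempty.*

To prove this we fix a line that supports $F$ at an efficient point. In each state we ask how far along the line player 1 can be pushed while her opponent is rewarded. The answer depends on the continuation values, and so defines an operator. An eigenvector of this operator gives a point of the line at which both players are punishable. Hence someone is punishable at every efficient point, and connectedness of the frontier does the rest.

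The second step closes the gap between Lemmas 2 and 3. If one player is strictly punishable at $v\in V$, a small move of $v$ makes both strictly punishable. The difficult points are those where neither is. Call a pure stationary profile $e$ a *pure stationary equilibrium* if $g_i(e)=c_i(e_j)$ for both $i$.

**Lemma 5.** *There is an open and dense set of payoff functions, with null complement, on which the following holds. If $v\in V$ and neither player is strictly punishable at $v$, then $v$ is either the payoff of a pure stationary equilibrium or an inefficient point in the closure of $V^\circ$.*

If this failed on an open set of games, no perturbation of payoffs could make both punishments strict. Linear duality then gives two identities between occupation measures. We show that these identities force the two punishers' strategies to form a pure stationary equilibrium.

The theorem is false without genericity, even when there is only one state.

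**Example 1.** Each player has eight actions. The payoffs on $\{1,2,3\}^2$ and on $\{4,5,6\}^2$ are, respectively,

$$\begin{pmatrix}(1,-1)&(-2,1)&(-1,-2)\\(-1,-2)&(1,-1)&(-2,1)\\(-2,1)&(-1,-2)&(1,-1)\end{pmatrix},\qquad
\begin{pmatrix}(1,-2)&(-1,1)&(-2,-1)\\(-2,-1)&(1,-2)&(-1,1)\\(-1,1)&(-2,-1)&(1,-2)\end{pmatrix}.$$

Further, $u(7,7)=(-1,0)$ and $u(8,8)=(0,-1)$. Every other cell pays $(-2,-2)$. The efficient payoffs form the segment from $(-1,1)$ to $(1,-1)$.

No mixed action pair pays both players at least zero. Indeed, payoffs sum to at most zero in every cell, with equality only in the $(1,-1)$ cells of the first block and the $(-1,1)$ cells of the second. Such a pair would have to use cells of both kinds and no others. But independent mixing that reaches both blocks also reaches a $(-2,-2)$ cell.

Each of the first six rows of $u_2$ is a row of $u_1$, and the last two are nonpositive. Likewise, each column of $u_1$ is a column of $u_2$ or is nonpositive. Therefore

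$$u_2(x,y)\le\max\{c_1(y),0\},\qquad u_1(x,y)\le\max\{c_2(x),0\}.$$

By Lemma 2, every WRP equilibrium has $\overline w_2\le\max\{\underline w_1,0\}$ and $\overline w_1\le\max\{\underline w_2,0\}$.

Suppose that its payoff is efficient. Then one coordinate is nonpositive, and the two bounds imply that all continuation payoffs are at most $(0,0)$. So the equilibrium payoff is $(0,0)$, and the first period's mixed actions pay both players at least zero. This is impossible. *There is thus no efficient WRP equilibrium for any $\delta$.*

The convergence $W_\delta\to V$ can fail as well. Delete actions 7 and 8, so that $u_2(x,y)\le c_1(y)$ and $u_1(x,y)\le c_2(x)$. Then $V$ lies on the diagonal, and it contains $(0,0)$ by Lemma 4. Lemma 2 now forces all continuation payoffs of a WRP equilibrium to coincide. Every WRP payoff is therefore the payoff of one mixed action pair, and these payoffs are bounded away from $(0,0)$.

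**Remark 1 (On Farrell and Maskin's sufficient condition).** Theorem 1 of Farrell and Maskin (1989) asserts that a feasible and strictly individually rational $v$ is WRP for all high $\delta$ if, for each $i$, some mixed action pair $\alpha$ has $c_i(\alpha_j)<v_i$ and $u_j(\alpha)\ge v_j$. In the eight-action game, $v=(0,0)$ is feasible and both minmax payoffs are at most $-1$. The cells $(7,7)$ and $(8,8)$ satisfy the two conditions. Yet $v$ is not WRP for any $\delta$. The hypothesis therefore has to be strengthened, as it is in Günther, Kuzmics and Salomon (2019).

## 4 Applications

### 4.1 Exogenous Shocks

Suppose that actions do not affect transitions, as when firms face a demand cycle. Let $\pi$ be the invariant distribution. Let $F^s$ be the feasible set of the repeated game whose stage game is the one in state $s$, and let $P_i^s$ be the set of points at which player $i$ is punishable in that game.

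**Proposition 1.** *With exogenous transitions,*

$$V=\Big(\sum_s\pi(s)F^s\Big)\cap\Big(\sum_s\pi(s)P_1^s\Big)\cap\Big(\sum_s\pi(s)P_2^s\Big).$$

*Proof.* Both $g(\alpha)$ and $c_i(\alpha_j)$ are the $\pi$-averages of their stage-game counterparts, and $\alpha(s)$ can be chosen separately in each state. ∎

For generic payoffs, then, the persistence of shocks has no effect on the limit set once $\pi$ is given. Pooling across states does have an effect. Let there be two equally frequent states, and suppose that in state $i$ player $i$ can pay 1 to give her opponent 3. Each stage game, repeated on its own, has $V=\{(0,0)\}$. In the stochastic game the efficient payoff $(1,1)$ lies in $V^\circ$. A deviator keeps giving while her opponent stops, which holds her best-reply payoff to $0$ and pays him $3/2$.

### 4.2 A Fishery

A fish stock is healthy or depleted. A depleted stock yields nothing, offers no choices, and recovers with probability $\rho>0$. When the stock is healthy, each player fishes gently or intensively. Player 1, an industrial fleet, earns 1 from gentle and $b$ from intensive fishing. Player 2, a coastal community, earns 1 either way.

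If $k$ players fish intensively, the stock becomes depleted with probability $d_0+kd_1$, where $d_0,d_1>0$ and $d_0+2d_1\le1$. Let $\gamma=d_1/(\rho+d_0)$ measure the fragility of the stock, and assume $b>1+\gamma$.

Identify $x$ and $y$ with the probabilities of intensive fishing. In units of $\rho/(\rho+d_0)$,

$$g(x,y)=\frac{\big(1+(b-1)x,\ 1\big)}{1+\gamma(x+y)} .$$

The efficient payoffs are $v(\theta)=g(\theta,0)$ for $\theta\in[0,1]$.

**Proposition 2.** *Let $\theta^*\in(0,1)$ solve $\theta+\gamma\theta^2=1-\gamma/(b-1)$. Then $v(\theta)$ is a limit of WRP payoffs as $\delta\to1$ if and only if $\theta\ge\theta^*$. In that case it is a limit of payoffs of efficient WRP equilibria.*

Appendix A.5 contains the calculation. If $b<1+2\gamma$, full restraint $v(0)$ is strictly individually rational, so the folk theorem supports it. It is never a limit of WRP payoffs. The community can punish only by damaging the stock, and it is willing to do so only if the fleet compensates it by fishing less than usual. The agreement must therefore allow some intensive fishing in normal times. The required amount $\theta^*$ rises with the temptation $b$ and falls with the fragility $\gamma$.

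## 5 Discussion

### 5.1 Observability of Mixed Actions

Theorem 1 fails if only realized actions are observed. Consider the repeated game with stage payoffs

$$\begin{pmatrix}(1,-1)&(-2,1)\\(-1,1)&(1,-2)\end{pmatrix}.$$

A punisher who mixes must now be willing to use each action in his support. The proof of Lemma 2 then gives $(x,y)$ with $c_1(y)\le\underline w_1$ and $u_2(x,a_2)\ge\overline w_2$ for every $a_2$ in the support of $y$.

If $y$ is pure, then $\underline w_1\ge1$. Otherwise $\overline w_2\le\max_{t\in[0,1]}\min\{1-2t,\,3t-2\}=-1/5$. In the same way, either $\underline w_2\ge1$ or $\overline w_1\le-1/5$. The case $\underline w_1\ge1$ implies $\underline w_2\le-1$ and so contradicts this second alternative. By symmetry, both players receive at most $-1/5$, whereas efficient payoffs sum to zero. The inefficiency survives small perturbations of the payoffs.

### 5.2 Irreducibility

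The first claim of Lemma 2 holds in every finite stochastic game. Theorem 1, however, needs some form of recurrence. Suppose that a prisoner's dilemma is played once and is followed by an absorbing state, whatever the players do. Then no subgame perfect equilibrium is efficient, and this remains so under small changes in payoffs. We have not determined how far Assumption 1 can be weakened.

## 6 Conclusion

In a generic irreducible stochastic game, renegotiation does not prevent two patient players from reaching the Pareto frontier. It does restrict which payoffs they can sustain, and in the limit the restriction is described exactly by two inequalities per player on stationary strategies. Our results do not cover games with more than two players, imperfect monitoring, or irreversible changes of state.

## Appendix A: Proofs

### A.1 Proof of Lemma 3

A *plan* prescribes mixed actions, from each initial state, after every history in which nobody has deviated from it. Call a plan *$\varepsilon$-normal* if all its continuation payoffs are within $\varepsilon$ of $v$ and no two of them at the same state are strictly ranked.

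Step 1 shows that, for small $\varepsilon$ and high $\delta$, every such plan is the path of a WRP equilibrium. Steps 2 and 3 construct the plans.

**Step 1: Punishments.** Let $N(s)$ be the payoff of the plan when it starts in $s$. Let $\alpha=(\hat x,y)$ strictly punish player 1 at $v$. Replacing $\hat x$ by a maximizer of $g_2(\cdot,y)$, we may assume that $\hat x$ is pure.

Let $C(s)$ be player 1's discounted best-reply payoff against $y$, and let $b(s)$ be a best-reply action. Define the number $Q(s)$ and the vector $R(s)$ by

$$Q(s)=(1-\delta)u_1(s,\alpha(s))+\delta\sum_{s'}p(s'\mid s,\alpha(s))\,C(s'),$$

$$R(s)=(1-\delta)u(s,b(s),y(s))+\delta\sum_{s'}p(s'\mid s,b(s),y(s))\,N(s').$$

Since $c_1(y)<v_1$, we have $Q(s)\le C(s)<R_1(s)$ for small $\varepsilon$ and high $\delta$. So there is $q(s)\in[0,1)$ with

$$C(s)=(1-q(s))Q(s)+q(s)R_1(s).$$

If $q(s)>0$, then $\hat x(s)$ is not a best reply, so $b(s)\ne\hat x(s)$.

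In player 1's punishment phase, player 2 plays $y(s)$. Player 1 plays $b(s)$ with probability $q(s)$ and $\hat x(s)$ otherwise. When $q(s)>0$ and $b(s)$ is realized, the phase ends and the plan starts afresh.

Let $Z(s)$ be the payoff vector in this phase. The functions $Z_1$ and $C$ are fixed points of the same contraction, so $Z_1=C$. Let $\tau$ be the period in which the phase ends, with $\delta^\tau=0$ if it never does. Play follows $\alpha$ before $\tau$, so

$$Z(s)=U_\delta(\alpha,s)+\mathbb E_s\big[\delta^\tau\big(R(s_\tau)-U_\delta(\alpha,s_\tau)\big)\big].\tag{1}$$

Thus $Z(s)$ is within $O(\varepsilon+1-\delta)$ of the segment from $g(\alpha)$ to $v$. Since $g_1(\alpha)\le c_1(y)<v_1$, this segment has exactly one point $z^1$ with first coordinate $c_1(y)$, and $Z(s)=z^1+O(\varepsilon+1-\delta)$. The point $z^1$ is northwest of $v$, because $g_2(\alpha)>v_2$.

Player 2's punishment phase is constructed in the same way. Its payoffs are close to a point $z^2$ southeast of $v$.

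Play begins with the plan. A unilateral deviation from the prescribed mixed action starts, or restarts, the deviator's punishment phase. A joint deviation starts player 1's.

We check one-shot deviations. In her own punishment phase, player 1 receives $C(s)$ by complying. She receives at most $C(s)$ by deviating, since $C$ solves her Bellman equation. In the other phases, complying gives her at least $v_1-\varepsilon$, while deviating gives at most $c_1(y)+O(1-\delta)$. The same argument applies to player 2, so the profile is subgame perfect.

Finally, each punishment phase has just one payoff per state. Player 1's is northwest, and player 2's is southeast, of all the plan's payoffs. Hence the equilibrium is WRP.

**Step 2: A plan for efficient $v$.** The set $F$ contains $g(\alpha)$, which is northwest of $v$. It also contains the payoff of the two punishers' strategies played against each other, which is strictly below $v$. So $F$ is two-dimensional and its Pareto frontier is not a single point. Since $V^\circ$ is open in $F$, we may assume that $v$ lies in the relative interior of an efficient edge.

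Fix a state $s_0$. Choose boundary points $v^\delta$ of $F_\delta(s_0)$ with $v^\delta\to v$, and unit outward normals $\lambda^\delta$ at these points. Every limit of $\lambda^\delta$ is an outward normal of $F$ at $v$. Hence $\lambda^\delta$ is strictly positive for high $\delta$.

The point $v^\delta$ lies between the payoffs $U^a=U_\delta(a,s_0)$ and $U^b=U_\delta(b,s_0)$ of two pure stationary profiles that maximize $\lambda^\delta\cdot U_\delta(\cdot,s_0)$. By Lemma 1(b), every plan that switches between $a$ and $b$ maximizes the $\lambda^\delta$-weighted payoff after every history. Its continuation payoffs are therefore efficient, and in particular unranked. It remains to keep them near $v$.

If $U^a$ or $U^b$ is within $\varepsilon/2$ of $v^\delta$, play that profile forever. Otherwise, play $a$ until $s_0$ is reached, and attach a target $z_k$ to each visit $k=0,1,\dots$ to $s_0$, starting with $z_0=v^\delta$. Until the next visit, play $a$ if $z_k$ lies on the closed segment from $U^a$ to $v^\delta$, and play $b$ otherwise.

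If $e\in\{a,b\}$ is played, let $r_e$ be the expectation of $\delta^T$, where $T$ is the return time under $e$. Define $z_{k+1}$ by

$$z_k=(1-r_e)U^e+r_ez_{k+1}.$$

Since $1-r_e\le H(1-\delta)$, the target moves away from $U^e$ by $O(1-\delta)$. This is a move toward $v^\delta$, possibly past it. By induction, all targets are within $O(1-\delta)$ of $v^\delta$.

The actual continuation payoffs at visits to $s_0$ satisfy the same recursion and are also bounded, so they equal the targets. All other continuation payoffs are within $O(1-\delta)$ of the next target. The plan is thus $\varepsilon$-normal for high $\delta$.

**Step 3: A plan for arbitrary $v$.** Let $\Sigma$ be the set of stationary profiles in which at least one player's strategy is pure. It is compact and connected, and the convex hull of $g(\Sigma)$ is $F$. If $v\in g(\Sigma)$, a stationary plan will do.

Otherwise, the directions from $v$ to points of $g(\Sigma)$ form a closed connected subset of the circle that lies in no open half-circle. Its complement $\Gamma$ is an open arc of length at most $\pi$, possibly empty. So $\Gamma$ and $-\Gamma$ are disjoint open sets.

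The open quarter-circle of northwest directions is not contained in $\Gamma$, because of player 1's punishment. It is not contained in $-\Gamma$, because of player 2's. Being connected, it contains a direction outside both. Hence there are $\beta^1,\beta^2\in\Sigma$ such that $v$ lies strictly between $g(\beta^1)$ and $g(\beta^2)$, with $g(\beta^1)$ northwest of $v$.

Choose $w^k$ strictly between $v$ and $g(\beta^k)$ and within $\varepsilon/2$ of $v$. For $\{k,l\}=\{1,2\}$ there is $t_k\in(0,1)$ with

$$w^k=(1-t_k)g(\beta^k)+t_kw^l.$$

The plan has two regimes and starts in the first. In regime $k$ the players follow $\beta^k$, with one exception. In one state $s_k$, a player whose strategy is pure uses a different action with probability $q_k$. When that action is realized, the regime changes.

Let $\tau$ be the period in which this happens. The expectation of $\delta^\tau$ from $s_k$ is continuous in $q_k$ and runs from 0 to 1. Choose $q_k$ so that it equals $t_k$. From any other state it is then $t_k+O(1-\delta)$.

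Let $N^k(s)$ be the payoff in regime $k$. The decomposition used in (1) gives

$$\max_s|N^k(s)-w^k|\le t_k\max_s|N^l(s)-w^l|+O(1-\delta).$$

Therefore $N^k(s)\to w^k$ as $\delta\to1$. Since $w^1$ is northwest of $w^2$, the plan is $\varepsilon$-normal for high $\delta$. ∎

### A.2 Proof of Lemma 4

We begin with a statement about matrices. Inequalities between vectors or matrices are entrywise.

**Lemma 6.** *Let $G_1,G_2$ be matrices with $G_1+G_2\le0$ and with equality in some cell. Then at least one of the following holds.*

*(a) For some probability vector $y$, we have $G_1y\le0$ and $G_2y$ has a nonnegative entry.*

*(b) For some probability vector $x$, we have $xG_2\le0$ and $xG_1$ has a nonnegative entry.*

*Proof.* Suppose that both fail, and fix a row $k$. For every $y$, some entry of the vector $(G_1y,-(G_2y)_k)$ is positive. By the minimax theorem, some convex combination of the rows of $G_1$ and of minus row $k$ of $G_2$ is strictly positive. By strictness, all weights can be taken positive.

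Doing this for every row gives a strictly positive square matrix $N$ with $G_2<NG_1$. Symmetrically, there is a strictly positive square matrix $N'$ with $G_1<G_2N'$.

By Perron's theorem there are positive vectors $x,y$ with $xN=\rho x$ and $N'y=\sigma y$, where $\rho,\sigma>0$ are the spectral radii. Put $h_i=xG_iy$. Then

$$h_2<\rho h_1,\qquad h_1<\sigma h_2,\qquad h_1+h_2\le0 .$$

If $h_1\ge0$, then $h_2>0$, which violates the last inequality. So $h_1<0$, and $h_1<\rho\sigma h_1$ gives $\rho\sigma<1$.

Now $G_1<NG_1N'$, so the sequence $N^nG_1(N')^n$ is strictly increasing. It converges to zero because $\rho\sigma<1$. Thus $G_1<0$, and then $G_2<NG_1<0$. This contradicts the existence of a cell with zero sum. ∎

*Proof of Lemma 4.* Fix strictly positive weights $\lambda$, and let $\Lambda=\max_{w\in F}\lambda\cdot w$. For $f:S\to\mathbb R$, write $Pf(s,a)=\sum_{s'}p(s'\mid s,a)f(s')$. The planner's average-reward optimality equation (Puterman 1994, Section 8.4) provides $h:S\to\mathbb R$ with

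$$\Lambda+h(s)=\max_a\{\lambda\cdot u(s,a)+Ph(s,a)\}\quad\text{for all }s.$$

Define

$$G_1(s,a)=\lambda_1u_1(s,a),\qquad G_2(s,a)=\lambda_2u_2(s,a)+Ph(s,a)-h(s)-\Lambda .$$

In every state, $G_1+G_2\le0$, with equality in some cell. Define an operator $T$ on $\mathbb R^S$ by

$$Tf(s)=\min_{k\in A_1(s),\ y\in\Delta(A_2(s))}\ \max\Big\{\max_{a_1}(G_1+Pf)(s,a_1,y),\ (Pf-G_2)(s,k,y)\Big\}.$$

This operator is monotone and commutes with the addition of constants, so it is nonexpansive in the supremum norm. If $L$ bounds $|G_1|$ and $|G_2|$, then

$$\min_aPf(s,a)-L\le Tf(s)\le\max f+L .$$

We claim that $Tf=f+t$ for some function $f$ and some number $t$. For $\beta\in(0,1)$, let $f_\beta$ be the fixed point of $f\mapsto T(\beta f)$. Then $(1-\beta)\|f_\beta\|\le L$. Put $\phi=\max f_\beta-f_\beta\ge0$.

The lower bound on $T$ gives a pure stationary profile $a$ with $\phi(s)\le2L+P\phi(s,a(s))$ for all $s$. Since $\phi$ vanishes at some state, Lemma 1(a) yields $\phi\le2LH$. Along a subsequence of $\beta\to1$, therefore, $f_\beta-\max f_\beta$ converges to some $f$ and $(1-\beta)\max f_\beta$ converges to some $t$. These limits satisfy $Tf=f+t$.

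Now set

$$G_1'=G_1+Pf-f(s)-t,\qquad G_2'=G_2-Pf+f(s)+t .$$

The equation $Tf=f+t$ has two consequences in each state. First, $(G_1',G_2')$ satisfies (a). Second, $(G_1'+\eta,G_2'-\eta)$ violates (a) for every $\eta>0$, and so satisfies (b) by Lemma 6. Letting $\eta\to0$, we find that $(G_1',G_2')$ satisfies (b) as well.

Collecting these choices across states gives stationary profiles $(\hat x,y)$ and $(x,\hat y)$ such that, in every state,

$$G_1'(s,\cdot,y)\le0\le G_2'(s,\hat x,y),\qquad G_2'(s,x,\cdot)\le0\le G_1'(s,x,\hat y).$$

The terms $Pf-f$ and $Ph-h$ average to zero under any occupation measure. Thus, for every stationary $\alpha$,

$$\langle m(\alpha),G_1'\rangle=\lambda_1g_1(\alpha)-t,\qquad\langle m(\alpha),G_2'\rangle=\lambda_2g_2(\alpha)-(\Lambda-t).$$

Both players are therefore punishable at $\big(t/\lambda_1,\ (\Lambda-t)/\lambda_2\big)$, which lies on the line $\lambda\cdot w=\Lambda$. As this line slopes downward, at least one player is punishable at each of its points.

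Every efficient point of the polygon $F$ lies on such a line. So the Pareto frontier is covered by two closed sets, namely the sets on which each player is punishable. Neither is empty, since a player is punishable at her own best efficient point by the pure profile that attains it. The frontier is connected, so the two sets meet. ∎

### A.3 Proof of Lemma 5

We first impose two conditions on $u$.

**(G1)** Distinct pure stationary profiles have different values of $g_1$ and different values of $g_2$.

**(G2)** Let $a,b,e,e'$ be pure stationary profiles with $e\ne e'$. The point $(g_1(a),g_2(b))$ lies on the line through $g(e)$ and $g(e')$ only if $a=b\in\{e,e'\}$.

These conditions fail only on the zero sets of finitely many nonzero polynomials in $u$. For (G1) this holds because distinct profiles have distinct occupation measures. For (G2), put $n=m(e')-m(e)$. The relevant polynomial is

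$$\langle m(a)-m(e),u_1\rangle\langle n,u_2\rangle-\langle n,u_1\rangle\langle m(b)-m(e),u_2\rangle .$$

It vanishes identically only if $m(a)=m(b)$ and this point is collinear with $m(e)$ and $m(e')$. Three distinct pure occupation measures cannot be collinear. The middle one would be an average of the other two, although its support has only one action pair per state.

Under (G1) and (G2), best replies to pure stationary strategies are unique. Also, $F$ is two-dimensional, and each edge contains the payoffs of exactly two pure stationary profiles. Hence each boundary point of $F$ is the payoff of exactly one $m\in\mathcal M$.

Call $v\in V$ *exceptional* if it has the following three properties:

- neither player is strictly punishable at $v$;
- $v$ is not the payoff of a pure stationary equilibrium;
- $v$ is efficient, or lies outside the closure of $V^\circ$.

Since $m(\alpha)$ is a rational function of $\alpha$, the set of $u$ that satisfy (G1) and (G2) and have an exceptional point is semi-algebraic. We use two standard facts (Bochnak, Coste and Roy 1998). A semi-algebraic set with empty interior has a closure that is null and nowhere dense. A nonempty-valued semi-algebraic correspondence on an open set has a selection that is continuous on some smaller open set.

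It therefore suffices to rule out a nonempty open set $O$ of such $u$. If the Pareto frontier is a single point, that point is the payoff of a pure stationary equilibrium and is not exceptional. So, after shrinking $O$, we are in one of two situations.

**(E)** There are fixed pure profiles $e,e'$ such that, for all $u\in O$, the segment $[g(e),g(e')]$ is an efficient edge containing an exceptional point $v(u)$.

**(I)** There are continuous functions $v(u)$ and $\varepsilon(u)>0$ on $O$ such that $v(u)$ is an inefficient exceptional point and no point of $V^\circ$ is within $\varepsilon(u)$ of it.

Fix $u\in O$, write $v=v(u)$, and choose $m\in\mathcal M$ with $\langle m,u\rangle=v$. Let $(\hat x,y)$ punish player 1 at $v$, and let $(x,\hat y)$ punish player 2.

By Lemma 1(b), we may take $\hat y$ to be pure and to maximize $g_1(x,\cdot)$, with ties broken in favor of $g_2(x,\cdot)$. We choose $\hat x$ symmetrically. Note that $g(x,y)\le(c_1(y),c_2(x))\le v$.

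**Step 1: Multipliers.** In situation (E), let $D$ be the set of real multiples of $m(e')-m(e)$. In situation (I), let $D$ be the convex cone generated by $\mathcal M-m$. For a payoff perturbation $\xi=(\xi_1,\xi_2)$ and $d\in D$, put $\Delta_i=\langle m,\xi_i\rangle+\langle d,u_i\rangle$. Consider the system

$$\begin{aligned}
\langle m(a,y),\xi_1\rangle&<\Delta_1&&\text{for each pure stationary $a$ with } g_1(a,y)=v_1,\\
\langle m(x,\hat y),\xi_1\rangle&>\Delta_1&&\text{if } g_1(x,\hat y)=v_1,\\
\langle m(x,b),\xi_2\rangle&<\Delta_2&&\text{for each pure stationary $b$ with } g_2(x,b)=v_2,\\
\langle m(\hat x,y),\xi_2\rangle&>\Delta_2&&\text{if } g_2(\hat x,y)=v_2 .
\end{aligned}$$

It contains at least one inequality, since neither punishment is strict.

Suppose that the system has a solution. For small $t>0$, both players are then strictly punishable at $v_t=\langle m+td,\,u+t\xi\rangle$ in the game $u+t\xi\in O$.

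In (I), $v_t$ is feasible and tends to $v$, which contradicts the continuity of $v(\cdot)$ and $\varepsilon(\cdot)$. In (E), $v_t$ lies on the downward-sloping line through the perturbed edge. So someone is strictly punishable at every point of that line, including $v(u+t\xi)$. This is again a contradiction.

The system therefore has no solution. Separating its image from the open positive orthant gives nonnegative multipliers, not all zero. Let $\kappa_1,\nu_1,\kappa_2,\nu_2$ be the total multipliers on the four lines, in order, with value zero for an absent line. Put $\lambda_i=\kappa_i-\nu_i$.

A convex combination of the measures $m(a,y)$ is invariant and has player 2 playing $y$ independently of player 1. So it equals $m(\tilde x,y)$ for some stationary $\tilde x$. We define $\tilde y$ in the same way. The coefficients of $\xi_1$ and $\xi_2$ in the weighted sum must vanish, which gives

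$$\kappa_1m(\tilde x,y)-\nu_1m(x,\hat y)=\lambda_1m,\tag{2}$$

$$\kappa_2m(x,\tilde y)-\nu_2m(\hat x,y)=\lambda_2m.\tag{3}$$

If $\kappa_1>0$, then $\tilde x$ is a best reply to $y$ and $c_1(y)=v_1$. If $\nu_1>0$, then $g_1(x,\hat y)=v_1$. The symmetric statements hold for $\kappa_2$ and $\nu_2$.

Finally, $\lambda\cdot\langle d,u\rangle\le0$ for all $d\in D$. In (E), therefore, $\lambda$ is strictly positive, strictly negative or zero. In (I), $v$ maximizes $\lambda\cdot w$ over $F$.

**Step 2: Two observations.** Suppose that $v$ is on the boundary of $F$.

(A) *If $\kappa_1>0$ and $g(x,\hat y)=v$, then $g(x,y)=v$.* Indeed, $m(x,\hat y)=m$ by uniqueness. Equation (2) then gives $m(\tilde x,y)=m$, so $y=\hat y$.

(B) *If $g(x,y)=v$, then $(x,y)$ is a pure stationary equilibrium.* The strategies are mutual best replies, since $(c_1(y),c_2(x))\le v$. By Lemma 1(b), all pure stationary profiles in their support have payoffs on a common supporting line of $F$. There are at most two such profiles, so one of $x,y$ is pure. The other is the unique best reply to it, and so is pure too.

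**Step 3: The contradiction.** We show in each case that $v$ is not exceptional. Cases that differ only in the names of the players are omitted.

*Case 1: $\lambda_1,\lambda_2>0$.* Then $v$ is on the boundary and $\kappa_1,\kappa_2>0$. By (B) it suffices to show $g(x,y)=v$.

- If $\nu_1=\nu_2=0$, then $m(\tilde x,y)=m=m(x,\tilde y)$. So $\tilde y=y$ and $g(x,y)=v$.
- If $\nu_1>0=\nu_2$, then $g(x,\tilde y)=v$ by (3), and $g_1(x,\hat y)=v_1$. The tie-breaking rule gives $g_2(x,\hat y)\ge v_2$, and the reverse inequality holds because $c_2(x)\le v_2$. Now (A) applies.
- If $\nu_1,\nu_2>0$, then (2) shows that $x$ uses only actions that $\tilde x$ uses. By Lemma 1(b), $x$ is a best reply to $y$, so $g_1(x,y)=v_1$. Similarly, (3) gives $g_2(x,y)=v_2$.

*Case 2: $\lambda_1>0\ge\lambda_2$.* We are in (I), so $v$ maximizes $\lambda\cdot w$ over $F$. Since $g_1(x,\hat y)\ge v_1$ and $g_2(x,\hat y)\le v_2$, the point $g(x,\hat y)$ is also a maximizer, and $g_1(x,\hat y)=v_1$.

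It follows that $g(x,\hat y)=v$. This is immediate if $\lambda_2<0$. If $\lambda_2=0$, it holds because the maximizer is unique by (G1). Now (A) and (B) apply.

*Case 3: $\lambda_1,\lambda_2\le0$.* Equation (2) gives $\nu_1m(x,\hat y)\ge\kappa_1m(\tilde x,y)$. Since $\hat y$ is pure, $\kappa_1>0$ implies $y=\hat y$. Likewise, $\kappa_2>0$ implies $x=\hat x$.

Whenever both $x=\hat x$ and $y=\hat y$, we have $g(x,y)\ge v$. So $(x,y)$ is then a pure stationary equilibrium with payoff $v$. This settles the case $\kappa_1,\kappa_2>0$.

Next, let $\kappa_1=\kappa_2=0$. If $\nu_1,\nu_2>0$, then $m(x,\hat y)=m=m(\hat x,y)$, so again $x=\hat x$ and $y=\hat y$. If $\nu_1>0=\nu_2$, then $\lambda=(-\nu_1,0)$. We are then in (I), and $v$ is the unique minimizer of $w_1$ over $F$. As $g(x,y)\le v$, we get $g(x,y)=v$, and (B) applies.

It remains to treat $\kappa_1>0=\kappa_2$. Then $y=\hat y$ is pure and $\nu_1>0$, so $g_1(x,y)=v_1=c_1(y)$. Thus $x$ is the unique best reply to $y$, and is pure.

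By (G1) and Lemma 1(b), $y=\hat y$ is the only stationary maximizer of $g_1(x,\cdot)$. Player 2 has a choice in some state, so there are strategies $y'\ne y$ arbitrarily close to $y$. For these, $g_1(x,y')<v_1$. For every other pure $a$, we have $g_1(a,y')<v_1$ by continuity. Hence $c_1(y')<v_1$.

If $g_2(\hat x,y)>v_2$, then $(\hat x,y')$ strictly punishes player 1 at $v$, contrary to assumption. So $g_2(\hat x,y)=v_2$. If $\hat x=x$ we are done.

Otherwise, $v=(g_1(x,y),g_2(\hat x,y))$ takes its coordinates from two distinct pure profiles. By (G2), $v$ is in the interior of $F$, so it is inefficient. By (G1), $c_2(x)\ne g_2(\hat x,y)$, so $c_2(x)<v_2$.

For small $\eta>0$, consider the feasible point $v-(0,\eta)$. There, $(x,\hat y)$ still punishes player 2, and $(\hat x,y')$ strictly punishes player 1 if $y'$ is close enough to $y$. Points slightly northwest of it therefore lie in $V^\circ$. So $v$ is an inefficient point in the closure of $V^\circ$, and is not exceptional. ∎

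### A.4 Proof of Theorem 1

Take $u$ in the set given by Lemma 5, which we may assume satisfies (G1) and (G2). We show that every $v\in V$ is approximated by WRP payoffs for all high $\delta$, and by payoffs of efficient WRP equilibria if $v\in V^*$.

Suppose first that one player, say player 1, is strictly punishable at $v$ by $\alpha$. For small $t>0$, the point $v+t(g(\alpha)-v)$ is feasible and northwest of $v$, so it lies in $V^\circ$. If $v$ is efficient, it is not player 2's best efficient point, because $g_2(\alpha)>v_2$. The efficient points slightly northwest of $v$ then lie in $V^\circ$. In both cases Lemma 3 applies.

Suppose next that neither player is strictly punishable at $v$. If $v$ is an inefficient point in the closure of $V^\circ$, Lemma 3 applies again. Otherwise, by Lemma 5, $v=g(e)$ for a pure stationary equilibrium $e$.

By (G1), every other pure stationary strategy gives a deviator a strictly lower long-run payoff. By Lemma 1, $e$ is subgame perfect for all high $\delta$. It is WRP because it has one continuation payoff per state.

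If this $v$ is efficient, it is a vertex of $F$ by (G2). So there are strictly positive weights $\lambda$ for which $e$ is the only pure stationary maximizer of $\lambda\cdot g$. By Lemma 1, $e$ also maximizes $\lambda\cdot U_\delta(\cdot,s)$ for all $s$ and all high $\delta$. It is therefore an efficient equilibrium.

Since $V^*$ is nonempty by Lemma 4, this proves (i).

Conversely, limits of points of $W_\delta(s)$ lie in $V$ by Lemma 2. Limits of points of $W^*_\delta(s)$ are, in addition, not strictly dominated in $F$. By (G1), $F$ has no horizontal or vertical edge, so these limits lie in $V^*$. As $V$ and $V^*$ are compact, (ii) follows. ∎

### A.5 Proof of Proposition 2

Since $b>1+\gamma$, the payoff $g_1$ is increasing in $x$, so $c_1(y)=b/(1+\gamma+\gamma y)$. Player 2's payoff against $y$ is highest at $x=0$, where it equals $1/(1+\gamma y)$. This is at least $v_2(\theta)$ exactly when $y\le\theta$.

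As $c_1$ is decreasing, player 1 is punishable at $v(\theta)$ if and only if

$$\frac{b}{1+\gamma+\gamma\theta}\le\frac{1+(b-1)\theta}{1+\gamma\theta}.$$

This rearranges to $\theta+\gamma\theta^2\ge1-\gamma/(b-1)$, that is, to $\theta\ge\theta^*$. Necessity now follows from Lemma 2.

Let $\theta\in(\theta^*,1)$. The profile $(0,y)$, with $y$ slightly below $\theta$, strictly punishes player 1. Since $c_2(x)=1/(1+\gamma x)$, the profile $(x,0)$ with $x>\theta$ strictly punishes player 2. So $v(\theta)\in V^\circ$, and Lemma 3 applies. The endpoints $\theta^*$ and $1$ follow by taking limits. ∎

## References

Baliga, S., and R. Evans (2000). Renegotiation in repeated games with side-payments. *Games and Economic Behavior* 33, 159–176.

Bernheim, B. D., and D. Ray (1989). Collective dynamic consistency in repeated games. *Games and Economic Behavior* 1, 295–326.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

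Cave, J. (1987). Long-term competition in a dynamic game: The cold fish war. *RAND Journal of Economics* 18, 596–610.

Dutta, P. K. (1995). A folk theorem for stochastic games. *Journal of Economic Theory* 66, 1–32.

Evans, R., and E. Maskin (1989). Efficient renegotiation-proof equilibria in repeated games. *Games and Economic Behavior* 1, 361–369.

Farrell, J., and E. Maskin (1989). Renegotiation in repeated games. *Games and Economic Behavior* 1, 327–360.

Fudenberg, D., and E. Maskin (1991). On the dispensability of public randomization in discounted repeated games. *Journal of Economic Theory* 53, 428–438.

Fudenberg, D., and Y. Yamamoto (2011). The folk theorem for irreducible stochastic games with imperfect public monitoring. *Journal of Economic Theory* 146, 1664–1683.

Gaubert, S., and J. Gunawardena (2004). The Perron–Frobenius theorem for homogeneous, monotone functions. *Transactions of the American Mathematical Society* 356, 4931–4950.

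Goldlücke, S., and S. Kranz (2023). Reconciling relational contracting and hold-up: A model of repeated negotiations. *Journal of the European Economic Association* 21, 864–906.

Günther, M., C. Kuzmics, and A. Salomon (2019). A note on "Renegotiation in repeated games." *Games and Economic Behavior* 114, 318–323.

Hörner, J., T. Sugaya, S. Takahashi, and N. Vieille (2011). Recursive methods in discounted stochastic games: An algorithm for δ → 1 and a folk theorem. *Econometrica* 79, 1277–1318.

Kivinen, S., and C. Kuzmics (2025). Renegotiation-proof cheap talk. arXiv preprint.

Puterman, M. L. (1994). *Markov Decision Processes*. Wiley.

Shapley, L. S. (1953). Stochastic games. *Proceedings of the National Academy of Sciences* 39, 1095–1100.

Sorin, S. (1986). On repeated games with complete information. *Mathematics of Operations Research* 11, 147–160.

Strulovici, B. (2022). Renegotiation-proof contracts with persistent states. Working paper, Northwestern University.

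van Damme, E. (1989). Renegotiation-proof equilibria in repeated prisoners' dilemma. *Journal of Economic Theory* 47, 206–217.
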